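\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}
\newcommand{\const}{\mathrm{const}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\def\fH{\mathfrak{H}}
\def\bC{\mathbb{C}}
\def\bD{\mathbb{D}}
\def\bR{\mathbb{R}}

\begin{document}

\title[An energy proof of the Riesz basis property]
{An energy proof of the Riesz basis property for $2\times 2$
Dirac type operators with summable potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


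\begin{abstract}
We consider the Dirac type operator
\[
    Ly=-iB^{-1}y'+Q(x)y,\qquad B=\diag(b_1,b_2),\quad b_1<0<b_2,
\]
on $[0,1]$ with a summable off-diagonal potential matrix $Q$. By a theorem
of Lunyov and Malamud, its root vectors form a Riesz basis in
$L^2([0,1];\bC^2)$ whenever the boundary conditions are strictly regular.
We give a short self-contained proof of this theorem.

The proof rests on one weighted energy inequality. This inequality bounds
the resolvent outside a strip, which leads to completeness. It also bounds
the solutions of $u'=iLu$ from both sides, and averaging these bounds in
time against a Gaussian gives both Riesz inequalities at once.
Transformation operators, asymptotics of eigenfunctions and the adjoint
problem are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Regular boundary conditions for ordinary differential equations go back to
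G.D.~Birkhoff~\cite{Bir08}, and for first order systems to G.D.~Birkhoff
and R.E.~Langer~\cite{BirLan23}. For scalar equations with strictly regular
conditions, the Riesz basis property of the root functions is due to
V.P.~Mikhailov~\cite{Mikh62} and G.M.~Keselman~\cite{Kes64}.

Our subject is the same property for the Dirac type system
\begin{equation}\label{eq:system}
    -iB^{-1}y'+Q(x)y=\la y,\qquad y=\col(y_1,y_2),\quad x\in[0,1],
\end{equation}
where
\begin{equation}\label{eq:BQ}
    B=\diag(b_1,b_2),\quad b_1<0<b_2,\qquad
    Q=\begin{pmatrix}0&Q_{12}\\ Q_{21}&0\end{pmatrix}
    \in L^1([0,1];\bC^{2\times2}).
\end{equation}
The \emph{regular} boundary conditions for~\eqref{eq:system} are those that
can be written as
\begin{equation}\label{eq:BC}
    y_1(0)+by_2(0)+ay_1(1)=0,\qquad dy_2(0)+cy_1(1)+y_2(1)=0
\end{equation}
with $a,b,c,d\in\bC$ and $ad-bc\ne0$. \emph{Regularity is assumed
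throughout.} Let $L$ be the operator in $\fH:=L^2([0,1];\bC^2)$ given by
the left-hand side of~\eqref{eq:system}. Its domain consists of the
absolutely continuous $y$ that satisfy~\eqref{eq:BC} and for which
$Ly\in\fH$. For $Q=0$ the eigenvalues of $L$ are the zeros of
\begin{equation}\label{eq:Delta0}
    \Delta_0(\la)=d+ae^{i(b_1+b_2)\la}+(ad-bc)e^{ib_1\la}+e^{ib_2\la}.
\end{equation}

A sequence $\{\la_n\}$ is \emph{separated} if
$\inf_{n\ne m}|\la_n-\la_m|>0$, and \emph{asymptotically separated} if it
becomes separated when finitely many terms are deleted. Zeros of entire
functions are always listed with their multiplicities.
Conditions~\eqref{eq:BC} are \emph{strictly regular} if the zeros of
$\Delta_0$ are asymptotically separated.

Completeness of the root vectors of $L$ is a special case of a theorem of
M.M.~Malamud and L.L.~Oridoroga~\cite{MalOri12}. For the Dirac operator
($b_1=-b_2$) with strictly regular conditions, the Riesz basis property was
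obtained by P.~Djakov and B.~Mityagin~\cite{DjaMit12} for $Q\in L^2$, and
by A.M.~Savchuk and A.A.~Shkalikov~\cite{SavShk14} for $Q\in L^1$.
Independently of~\cite{SavShk14}, A.A.~Lunyov and M.M.~Malamud settled the
general case. In the statement below, a \emph{system of root vectors} is
obtained by choosing in every root subspace a basis of unit vectors.

\begin{theorem}[{\cite[Theorem~1.1]{LunMal16}}]\label{th:main}
Let $B$ and $Q$ be as in~\eqref{eq:BQ}, and let conditions~\eqref{eq:BC} be
strictly regular. Then any system of root vectors of $L$ is a Riesz basis
in $\fH$.
\end{theorem}

The purpose of this paper is to give a simpler proof of
Theorem~\ref{th:main}. The proof in~\cite{LunMal16} constructs triangular
transformation operators for summable $Q$, locates the eigenvalues by the
theory of sine-type functions, and computes the eigenfunctions of $L$ and
$L^*$ asymptotically. It then applies Bari's criterion, taking completeness
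from~\cite{MalOri12}. The proof in~\cite{SavShk14} relies on a delicate
analysis of the Pr\"ufer angle. A.M.~Savchuk and
I.V.~Sadovnichaya~\cite{SavSad15} gave a simplified version, again for
$b_1=-b_2$, which uses asymptotics of solutions in strips and in sectors
together with estimates of the Green function. For $n\times n$ systems
see~\cite{LunMal21,Shk21}. Recently B.~Mityagin and
P.~Siegl~\cite{MitSie26} treated the Dirichlet problem for the Dirac
operator by a perturbation argument. They assume power decay of the Fourier
coefficients of $Q$, which admits some distributions but not all summable
potentials.

Our strategy is closest to that of G.Q.~Xu and S.P.~Yung~\cite{XuYung05}
and H.~Zwart~\cite{Zwa10}. They showed that a complete system of
eigenvectors of the generator of a $C_0$-group is a Riesz basis if the
eigenvalues are separated. The proof in~\cite{Zwa10} combines the
$H^\infty$-calculus with Carleson's interpolation theorem. B.~Jacob,
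J.T.~Kaiser and H.~Zwart~\cite{JKZ21} applied this approach to first order
systems with continuously differentiable coefficients. For the Dirac
operator with $Q\in L^1$ the group $e^{itL}$ was constructed
in~\cite{SavSad19}.

None of these results is used below. Instead we make two elementary
observations. First, the unbounded part of a summable potential can be
absorbed into the derivative of a weight. One integration by parts then
shows that $L$ and $-L$ are dissipative, up to a shift, in two equivalent
norms. Second, let $u(t)=\sum\alpha_ne^{i\la_nt}f_n$, where the $f_n$ are
unit eigenvectors with separated eigenvalues $\la_n$, and let $\gamma$ be a
sufficiently wide Gaussian measure. Then
\[
    \Bigl\|\sum\alpha_nf_n\Bigr\|^2
    \asymp\int_\bR\|u(t)\|^2\,d\gamma(t)
    \asymp\sum|\alpha_n|^2 .
\]
The first relation follows from dissipativity. The second holds because
the exponentials are almost orthogonal in $L^2(\gamma)$, whatever the
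vectors $f_n$ may be. So nothing needs to be known about the shape of the
eigenfunctions, and the only asymptotic tool we use is the
Riemann--Lebesgue lemma.

Section~\ref{sec:energy} contains the energy inequality. In
Section~\ref{sec:det} we compare the characteristic determinant with
$\Delta_0$. In Section~\ref{sec:riesz} we prove completeness and
Theorem~\ref{th:main}.

\textbf{Notation.} We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for
the inner product and the norm in $\bC^2$, and also $|\cdot|$ for the
operator norm of a matrix. The inner product and the norm in $\fH$ are
$(\cdot,\cdot)$ and $\|\cdot\|$. Inner products are linear in the first
argument. We put $\Pi_h:=\{\la\in\bC:|\Im\la|\le h\}$,
$\bD_r(z):=\{\la\in\bC:|\la-z|<r\}$ and $R(\la):=(L-\la)^{-1}$. The
relation $X\asymp Y$ means that $K^{-1}Y\le X\le KY$ with a constant $K$
independent of the vectors and coefficients involved.

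\section{The energy inequality}\label{sec:energy}

\begin{proposition}\label{prop:energy}
There exist $h>0$ and two inner products $(\cdot,\cdot)_\pm$ on $\fH$,
whose norms $\|\cdot\|_\pm$ are equivalent to $\|\cdot\|$, such that
\begin{equation}\label{eq:energy}
    \pm\Im(Ly,y)_\pm\ge-h\|y\|_\pm^2,\qquad y\in\dom L.
\end{equation}
\end{proposition}

\begin{proof}
For an absolutely continuous $w\colon[0,1]\to(0,1)$ and $y\in\dom L$ put
\[
    W:=\diag\bigl(|b_1|w,\ b_2(1-w)\bigr),\qquad
    E:=w|y_1|^2-(1-w)|y_2|^2 .
\]
Since $y'=iB(Ly-Qy)$, we have almost everywhere
\[
    E'=w'|y|^2+2\Im\langle WLy,y\rangle-2\Im\langle WQy,y\rangle .
\]
The modulus of the last term is at most $q|y|^2$, where
$q:=2|B|\,|Q|\in L^1[0,1]$. Integration gives, for either sign,
\begin{equation}\label{eq:flux}
    \pm2\Im(WLy,y)\ge\pm\bigl(E(1)-E(0)\bigr)-\int_0^1(q\pm w')|y|^2\,dx .
\end{equation}
We shall choose $w=w_\pm$ so that the boundary term is nonnegative and
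$q\pm w'$ is bounded from above.

Conditions~\eqref{eq:BC} say that
\[
    \xi=-\begin{pmatrix}a&b\\ c&d\end{pmatrix}\eta,\qquad\text{where}\quad
    \xi:=\binom{y_1(0)}{y_2(1)},\quad \eta:=\binom{y_1(1)}{y_2(0)} .
\]
This matrix is invertible. Hence there is $\eps\in(0,1/2)$, independent of
$y$, with
\begin{equation}\label{eq:eps}
    (1-\eps)|\eta|^2-\eps|\xi|^2\ge0,\qquad
    (1-\eps)|\xi|^2-\eps|\eta|^2\ge0 .
\end{equation}
Put $q_N:=\max\{q-N,0\}$ and fix $N>0$ so large that
$\kappa:=\int_0^1q_N\,dx<\eps$. Define
\[
    w_+(x):=\eps+(1-2\eps)x+\Bigl(\kappa x-\int_0^xq_N(t)\,dt\Bigr),
    \qquad w_-:=1-w_+ .
\]
The expression in large parentheses vanishes at both endpoints, and its
modulus is at most $\kappa<\eps$. Therefore $0<w_\pm<1$, $w_+(0)=\eps$ and
$w_+(1)=1-\eps$. For $w=w_\pm$ the boundary terms $\pm(E(1)-E(0))$ are thus
exactly the two expressions in~\eqref{eq:eps}. Moreover,
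\[
    q\pm w_\pm'=(q-q_N)+1-2\eps+\kappa\le N+1 .
\]
Let $W_\pm$ correspond to $w_\pm$, and set $(f,g)_\pm:=(W_\pm f,g)$. The
matrices $W_\pm$ are continuous and positive definite on $[0,1]$, so the
new norms are equivalent to $\|\cdot\|$. By~\eqref{eq:flux},
$\pm2\Im(Ly,y)_\pm\ge-(N+1)\|y\|^2$, and~\eqref{eq:energy} follows.
\end{proof}

From now on $h$ is the constant of Proposition~\ref{prop:energy}.

\begin{corollary}\label{cor:energy}
There is $M>0$ with the following properties.

\textbf{(i)} For all $y\in\dom L$ and $\la\in\bC$,
\begin{equation}\label{eq:apriori}
    (|\Im\la|-h)\|y\|\le M\|(L-\la)y\| .
\end{equation}

\textbf{(ii)} If $u(t)=\sum e^{i\la_nt}g_n$ is a finite sum with
$Lg_n=\la_ng_n$, then
\begin{equation}\label{eq:growth}
    \|u(t)\|\le Me^{h|t-s|}\|u(s)\|,\qquad s,t\in\bR .
\end{equation}
\end{corollary}

\begin{proof}
\textbf{(i)} Choose the sign so that $\mp\Im\la=|\Im\la|$.
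By~\eqref{eq:energy},
\begin{equation}\label{eq:coercive}
    (|\Im\la|-h)\|y\|_\pm^2\le\pm\Im\bigl((L-\la)y,y\bigr)_\pm .
\end{equation}
Now apply the Cauchy--Schwarz inequality and the equivalence of norms.

\textbf{(ii)} Since $u'=iLu$, we have
$\pm\frac{d}{dt}\|u\|_\pm^2=\mp2\Im(Lu,u)_\pm\le2h\|u\|_\pm^2$. Hence
$\|u(t)\|_\pm\le e^{h|t-s|}\|u(s)\|_\pm$ whenever $\pm(t-s)\ge0$, and the
equivalence of norms gives~\eqref{eq:growth}.
\end{proof}

\begin{remark}
Diagonal weights that make boundary terms dissipative are a standard tool
for hyperbolic systems; see~\cite{BasCor16}. The term $\int_0^xq_N$ in
$w_+$ is what adapts this tool to summable potentials.
\end{remark}

\section{The characteristic determinant}\label{sec:det}

\subsection{The resolvent}\label{subsec:resolvent}

Let $\Phi(x,\la)$ be the fundamental matrix of~\eqref{eq:system} with
$\Phi(0,\la)=I$. It is entire in $\la$. The matrix
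$Z_\la(x):=e^{-i\la Bx}\Phi(x,\la)$ satisfies
\begin{equation}\label{eq:Z}
    Z_\la'=V_\la Z_\la,\quad Z_\la(0)=I,\qquad
    V_\la(x):=-ie^{-i\la Bx}BQ(x)e^{i\la Bx},
\end{equation}
and $(Z_\la^{-1})'=-Z_\la^{-1}V_\la$. For $\la$ in a fixed horizontal strip
we have $|V_\la|\le\const\cdot|Q|$. By Gronwall's lemma, $Z_\la^{\pm1}$ and
$\Phi^{\pm1}$ are bounded there, uniformly in $x$.

Write~\eqref{eq:BC} as $Cy(0)+Dy(1)=0$ with
$C=\left(\begin{smallmatrix}1&b\\0&d\end{smallmatrix}\right)$ and
$D=\left(\begin{smallmatrix}a&0\\c&1\end{smallmatrix}\right)$, and put
\[
    U(\la):=C+D\Phi(1,\la),\qquad \Delta(\la):=\det U(\la).
\]
Note that $\Delta_0(\la)=\det(C+De^{i\la B})$. Since
$\ker(L-\la)=\Phi(\cdot,\la)\ker U(\la)$, the eigenvalues of $L$ are the
zeros of $\Delta$. By~\eqref{eq:apriori} they lie in $\Pi_h$. If
$\Delta(\la)\ne0$, variation of constants gives
\begin{equation}\label{eq:resolvent}
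\begin{gathered}
    R(\la)f=v-\Phi(\cdot,\la)U(\la)^{-1}Dv(1),\\
    v(x):=i\Phi(x,\la)\int_0^x\Phi(t,\la)^{-1}Bf(t)\,dt .
\end{gathered}
\end{equation}
Thus $R(\la)$ is an integral operator with bounded kernel, and $L$ is a
closed operator with compact resolvent. Formula~\eqref{eq:resolvent} also
shows that
\begin{equation}\label{eq:DeltaR}
    \Delta(\la)R(\la)\ \text{ is entire and bounded in every horizontal
    strip.}
\end{equation}

We use the following standard facts about closed operators with compact
resolvent~\cite[Section~III.6]{Kato}. Root subspaces are
finite-dimensional. The Riesz projection of a finite set of eigenvalues is
a bounded projection onto the sum of their root subspaces, and it
annihilates all other root subspaces. Every eigenvalue is a pole of $R$
whose order is the maximal length of a Jordan chain, and the coefficients
of the principal part map $\fH$ into the root subspace.

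In particular, \emph{a simple zero $\la_0$ of $\Delta$ is an algebraically
simple eigenvalue}. Indeed, $U(\la_0)\ne0$, for otherwise the zero would be
multiple. So the eigenspace is one-dimensional. By~\eqref{eq:DeltaR} the
pole of $R$ at $\la_0$ is simple, so there are no associated vectors.

\subsection{Behavior at infinity}

\begin{lemma}\label{lem:translates}
Every real sequence $\{s_k\}$ with $|s_k|\to\infty$ has a subsequence along
which $\Delta_0(\cdot+s_k)$ and $\Delta(\cdot+s_k)$ converge locally
uniformly in $\bC$ to the same entire function $\Delta_\infty\not\equiv0$.
\end{lemma}

\begin{proof}
Take a subsequence along which $e^{ib_1s_k}$ and $e^{ib_2s_k}$ converge.
By~\eqref{eq:Delta0}, $\Delta_0(\cdot+s_k)$ converges locally uniformly to
an exponential sum $\Delta_\infty$. The coefficient of $e^{ib_2\la}$ in it
has modulus one, and the other frequencies $0$, $b_1$, $b_1+b_2$ are less
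than $b_2$. Hence $\Delta_\infty\not\equiv0$.

Fix $z\in\bC$, let $\la=z+s_k$, and put $G_\la(x):=\int_x^1V_\la(t)\,dt$.
Integrating by parts and using~\eqref{eq:Z}, we get
\[
    Z_\la(1)-I=\int_0^1V_\la Z_\la\,dx
    =G_\la(0)+\int_0^1G_\la V_\la Z_\la\,dx .
\]
The diagonal of $V_\la(t)$ is zero, and its other entries are
$-ib_jQ_{jl}(t)e^{i(b_l-b_j)\la t}$ with $b_l\ne b_j$. By the
Riemann--Lebesgue lemma, $G_\la(x)\to0$ for every $x$ as $k\to\infty$.
Since $|G_\la V_\la Z_\la|\le\const\cdot|Q|$, dominated convergence gives
$Z_\la(1)\to I$. As $\Phi(1,\la)=e^{i\la B}Z_\la(1)$ and $e^{i\la B}$ stays
bounded, it follows that $\Delta(z+s_k)-\Delta_0(z+s_k)\to0$. So
$\Delta(\cdot+s_k)\to\Delta_\infty$ pointwise. These functions are
uniformly bounded in each horizontal strip, and by Vitali's theorem the
convergence is locally uniform.
\end{proof}

\begin{proposition}\label{prop:zeros}
\textbf{(i)} There is a set $S\subset\bR$, unbounded from above and from
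below, such that $R$ is bounded on $\{\la\in\Pi_{h+1}:\Re\la\in S\}$.

\textbf{(ii)} If conditions~\eqref{eq:BC} are strictly regular, then the
zeros of $\Delta$ are asymptotically separated.
\end{proposition}

\begin{proof}
\textbf{(i)} Apply Lemma~\ref{lem:translates} to $s_k=k$, and choose a line
$\Re\la=\sigma$ that contains none of the countably many zeros of
$\Delta_\infty$. For all large $k$ in the subsequence, $|\Delta|$ is
bounded below by one positive constant on the segments $\Re\la=\sigma+s_k$,
$|\Im\la|\le h+1$. By~\eqref{eq:DeltaR}, $R$ is bounded on their union. The
same argument applies to $s_k=-k$.

\textbf{(ii)} Suppose not. Then there are $\mu_k\in\Pi_h$ with
$|\mu_k|\to\infty$ such that $\bD_{1/k}(\mu_k)$ contains at least two zeros
of $\Delta$, counted with multiplicity. Put $s_k:=\Re\mu_k$. Pass to a
subsequence as in Lemma~\ref{lem:translates} along which also
$\mu_k-s_k\to z$ for some $z$. By Hurwitz's theorem, applied to
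$\Delta(\cdot+s_k)$, the point $z$ is a multiple zero of $\Delta_\infty$.
Now apply the same theorem to $\Delta_0(\cdot+s_k)$. For every $\delta>0$
and all large $k$, it shows that $\Delta_0$ has at least two zeros in
$\bD_\delta(z+s_k)$. This contradicts strict regularity.
\end{proof}

\begin{remark}
Statement~(ii) is proved differently in~\cite{LunMal16}. Passing to limits
of translates is a classical device from the theory of almost periodic
functions; cf.~\cite[Chapter~VI]{Levin}. It makes the arithmetic nature of
$b_1/b_2$ irrelevant.
\end{remark}

\section{The Riesz basis property}\label{sec:riesz}

\subsection{Two auxiliary results}

\begin{proposition}\label{prop:complete}
The root vectors of $L$ span a dense subspace of $\fH$.
\end{proposition}

\begin{proof}
Let $f$ be orthogonal to all root vectors with respect to
$(\cdot,\cdot)_+$. It suffices to show that $f=0$. The function
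$F(\la):=(R(\la)f,f)_+$ is entire, because its principal part at every
eigenvalue vanishes. By~\eqref{eq:apriori},
\begin{equation}\label{eq:F}
    |F(\la)|\le\frac{\const}{|\Im\la|-h},\qquad |\Im\la|>h .
\end{equation}
Together with Proposition~\ref{prop:zeros}(i), this bounds $F$ by a single
constant on the boundaries of all rectangles
$\{\la\in\Pi_{h+1}:s\le\Re\la\le s'\}$ with $s,s'\in S$. By the maximum
principle $F$ is bounded in $\Pi_{h+1}$, and hence in $\bC$. Liouville's
theorem and~\eqref{eq:F} give $F\equiv0$.

Take $\la=-i(h+1)$ and $y=R(\la)f$. By~\eqref{eq:coercive},
$\|y\|_+^2\le\Im(f,y)_+=-\Im F(\la)=0$. Hence $y=0$, and so $f=0$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $\{\la_n\}\subset\Pi_h$ be separated, and let
$d\gamma(t):=(4\pi\tau)^{-1/2}e^{-t^2/(4\tau)}\,dt$. If $\tau>0$ is large
enough, then for all finite families of vectors $g_n\in\fH$
\begin{equation}\label{eq:gauss}
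    \frac12\sum_n\|g_n\|^2
    \le\int_\bR\Bigl\|\sum_ne^{i\la_nt}g_n\Bigr\|^2d\gamma(t)
    \le\frac32\,e^{4\tau h^2}\sum_n\|g_n\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The number of points $\la_m$ with $s\le\Re\la_m\le s+1$ is bounded
uniformly in $s$. Together with separation, this gives
$A:=\sup_n\sum_{m\ne n}|\la_n-\la_m|^{-2}<\infty$. Let $\tau>2A$. Since
$e^{-x}\le1/x$ for $x>0$,
\begin{equation}\label{eq:rows}
    \sum_{m\ne n}e^{-\tau|\la_n-\la_m|^2}\le\frac12
    \qquad\text{for every }n .
\end{equation}
We have $\int_\bR e^{izt}\,d\gamma(t)=e^{-\tau z^2}$ for $z\in\bC$. Hence
the integral in~\eqref{eq:gauss} equals
\begin{equation}\label{eq:gram}
    \sum_{n,m}e^{-\tau(\la_n-\overline{\la_m})^2}(g_n,g_m).
\end{equation}
Put $p_n:=e^{2\tau(\Im\la_n)^2}\|g_n\|$. The diagonal terms
of~\eqref{eq:gram} are $p_n^2$. By the identity
\[
    \Re\bigl[(\la_n-\overline{\la_m})^2\bigr]
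    =|\la_n-\la_m|^2-2(\Im\la_n)^2-2(\Im\la_m)^2,
\]
the term with indices $n\ne m$ has modulus at most
$e^{-\tau|\la_n-\la_m|^2}p_np_m$. By~\eqref{eq:rows} and
$2p_np_m\le p_n^2+p_m^2$, these moduli add up to at most
$\frac12\sum p_n^2$. So~\eqref{eq:gram} lies between $\frac12\sum p_n^2$
and $\frac32\sum p_n^2$. It remains to note that
$\|g_n\|\le p_n\le e^{2\tau h^2}\|g_n\|$.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:complete} follows the classical scheme
of M.V.~Keldysh~\cite{Kel71}. Lemma~\ref{lem:gauss} is a version of the
inequalities of A.E.~Ingham~\cite{Ing36}, and the idea of choosing a weight
that makes the Gram matrix diagonally dominant is his. For vector
coefficients see, e.g.,~\cite{BKM09}. The Gaussian identity above is the
familiar one for the reproducing kernels of the Fock space.
\end{remark}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
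By Proposition~\ref{prop:zeros}(ii) and
Subsection~\ref{subsec:resolvent}, there is a finite set $\Sigma$ of
eigenvalues such that the remaining eigenvalues $\la_n$ are algebraically
simple and form a separated sequence in $\Pi_h$. Let $P$ be the Riesz
projection of $\Sigma$. The given system of root vectors consists of a
basis $e_1,\dots,e_r$ of $P\fH$ and of unit eigenvectors $f_n$ with
$Lf_n=\la_nf_n$.

For a finitely supported sequence $\{\alpha_n\}$ put
$u(t):=\sum\alpha_ne^{i\la_nt}f_n$. By~\eqref{eq:growth},
\[
    M^{-2}e^{-2h|t|}\|u(0)\|^2\le\|u(t)\|^2\le M^2e^{2h|t|}\|u(0)\|^2,
    \qquad t\in\bR .
\]
Integrate this against the measure $\gamma$ of Lemma~\ref{lem:gauss}. The
integrals of $e^{\pm2h|t|}$ are finite and positive, so~\eqref{eq:gauss}
with $g_n=\alpha_nf_n$ gives
\[
    \Bigl\|\sum_n\alpha_nf_n\Bigr\|^2=\|u(0)\|^2
    \asymp\int_\bR\|u(t)\|^2\,d\gamma(t)\asymp\sum_n|\alpha_n|^2 .
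\]
Further, $Pe_j=e_j$, $Pf_n=0$, and $\|y\|^2\asymp\|Py\|^2+\|(I-P)y\|^2$ for
$y\in\fH$. Therefore
\[
    \Bigl\|\sum_{j=1}^r\beta_je_j+\sum_n\alpha_nf_n\Bigr\|^2
    \asymp\sum_{j=1}^r|\beta_j|^2+\sum_n|\alpha_n|^2 .
\]
Thus the map that sends the standard basis of $\ell^2$ to the system
$\{e_j\}\cup\{f_n\}$ extends to an isomorphism of $\ell^2$ onto a closed
subspace of $\fH$. By Proposition~\ref{prop:complete}, this subspace is
$\fH$. Hence the system is a Riesz basis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKM09}
A.~Barhoumi, V.~Komornik and M.~Mehrenberger,
\emph{A vectorial Ingham--Beurling theorem}, arXiv:0903.3361.

\bibitem{BasCor16}
G.~Bastin and J.-M.~Coron,
\emph{Stability and Boundary Stabilization of 1-D Hyperbolic Systems},
Birkh\"auser, 2016.

\bibitem{Bir08}
G.D.~Birkhoff,
\emph{Boundary value and expansion problems of ordinary linear differential
equations}, Trans. Amer. Math. Soc. \textbf{9} (1908), 373--395.

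\bibitem{BirLan23}
G.D.~Birkhoff and R.E.~Langer,
\emph{The boundary problems and developments associated with a system of
ordinary linear differential equations of the first order},
Proc. Amer. Acad. Arts Sci. \textbf{58} (1923), 51--128.

\bibitem{DjaMit12}
P.~Djakov and B.~Mityagin,
\emph{Unconditional convergence of spectral decompositions of 1D Dirac
operators with regular boundary conditions},
Indiana Univ. Math. J. \textbf{61} (2012), 359--398.

\bibitem{Ing36}
A.E.~Ingham,
\emph{Some trigonometrical inequalities with applications to the theory of
series}, Math. Z. \textbf{41} (1936), 367--379.

\bibitem{JKZ21}
B.~Jacob, J.T.~Kaiser and H.~Zwart,
\emph{Riesz bases of port-Hamiltonian systems}, arXiv:2009.08521.

\bibitem{Kato}
T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed.,
Springer, 1976.

\bibitem{Kel71}
M.V.~Keldysh,
\emph{On the completeness of the eigenfunctions of some classes of
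non-selfadjoint linear operators},
Russian Math. Surveys \textbf{26} (1971), no.~4, 15--44.

\bibitem{Kes64}
G.M.~Keselman,
\emph{On the unconditional convergence of eigenfunction expansions of
certain differential operators},
Izv. Vyssh. Uchebn. Zaved. Mat. (1964), no.~2, 82--93.

\bibitem{Levin}
B.Ya.~Levin, \emph{Distribution of Zeros of Entire Functions},
Amer. Math. Soc., 1980.

\bibitem{LunMal16}
A.A.~Lunyov and M.M.~Malamud,
\emph{On the Riesz basis property of root vectors system for $2\times2$
Dirac type operators},
J. Math. Anal. Appl. \textbf{441} (2016), 57--103; arXiv:1504.04954.

\bibitem{LunMal21}
A.A.~Lunyov and M.M.~Malamud,
\emph{On transformation operators and Riesz basis property of root vectors
system for $n\times n$ Dirac type operators. Application to the Timoshenko
beam model}, arXiv:2112.07248.

\bibitem{MalOri12}
M.M.~Malamud and L.L.~Oridoroga,
\emph{On the completeness of root subspaces of boundary value problems for
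first order systems of ordinary differential equations},
J. Funct. Anal. \textbf{263} (2012), 1939--1980.

\bibitem{Mikh62}
V.P.~Mikhailov, \emph{On Riesz bases in $L^2(0,1)$},
Dokl. Akad. Nauk SSSR \textbf{144} (1962), 981--984.

\bibitem{MitSie26}
B.~Mityagin and P.~Siegl,
\emph{Eigensystems of Dirac operators with singular potentials},
arXiv:2608.00865.

\bibitem{SavSad15}
A.M.~Savchuk and I.V.~Sadovnichaya,
\emph{The Riesz basis property with brackets for Dirac systems with
summable potentials},
Sovrem. Mat. Fundam. Napravl. \textbf{58} (2015), 128--152;
arXiv:1502.01481.

\bibitem{SavSad19}
A.M.~Savchuk and I.V.~Sadovnichaya,
\emph{On the existence of an operator group generated by the
one-dimensional Dirac system},
Trans. Moscow Math. Soc. \textbf{80} (2019), 235--250.

\bibitem{SavShk14}
A.M.~Savchuk and A.A.~Shkalikov,
\emph{The Dirac operator with complex-valued summable potential},
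Math. Notes \textbf{96} (2014), 777--810; arXiv:1412.6757.

\bibitem{Shk21}
A.A.~Shkalikov,
\emph{Regular spectral problems of hyperbolic type for a system of
first-order ordinary differential equations},
Mat. Zametki \textbf{110} (2021), 796--800.

\bibitem{XuYung05}
G.Q.~Xu and S.P.~Yung,
\emph{The expansion of a semigroup and a Riesz basis criterion},
J. Differential Equations \textbf{210} (2005), 1--24.

\bibitem{Zwa10}
H.~Zwart, \emph{Riesz basis for strongly continuous groups},
J. Differential Equations \textbf{249} (2010), 2397--2408; arXiv:0808.3447.

\end{thebibliography}

\end{document}
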